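\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{{\varepsilon}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\Var}{\mathbb{V}{\rm ar}\,}
\newcommand{\Cov}{\mathbb{C}{\rm ov}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\indiq}{{\mathbf 1}}
\newcommand{\intoi}{\int_0^\infty}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[A short proof for the Kozachenko-Leonenko estimator]
{A short proof of the central limit theorem for the Kozachenko-Leonenko estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

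\begin{abstract}
Delattre and Fournier \cite{df} showed that the Kozachenko-Leonenko entropy estimator is
asymptotically normal, with an explicit variance, for a class of bounded continuous densities on $\rd$.
We give a short proof, which uses no earlier limit theorem on nearest neighbors.
It applies to every density $f$ such that $\log f(X)$ and $\log(2+|X|)$ are square integrable
when $X$ has law $f$. Two more short sections recover the variance estimator and the bias expansions
of \cite{df}, and hence its confidence intervals.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The setting}

Let $X_1,X_2,\dots$ be independent random vectors of $\rd$ with common density $f$ and entropy
$H(f)=-\E[\log f(X_1)]$. We write $f(E)=\Pr(X_1\in E)$. An arbitrary norm $|\cdot|$ is fixed,
its closed balls are denoted by $B(x,r)$, and $v_d=\Leb(B(0,1))$.
Given $N\geq1$, let $R_i$ be the distance from $X_i$ to the closest other point of
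$\{X_1,\dots,X_{N+1}\}$, and let $Y_i=NR_i^d$. With $\gamma$ the Euler constant, the estimator of
Kozachenko and Leonenko \cite{kl} is
$$
H_N=\frac1{N+1}\sum_{i=1}^{N+1}\log Y_i+\gamma+\log v_d .
$$

\subsection{Heuristics}

The variables $U_i=v_df(X_i)Y_i$ are nearly standard exponential, and $H_N-\gamma$ is the average of the
terms $\log U_i-\log f(X_i)$. Deleting one sample point modifies at most $3^d$ of the other terms.
Hence any part of the summand that is small in $L^2$ can be thrown away, without studying its correlations.
What remains is bounded and has range of order $N^{-1/d}$. Deleting a second point then shows that the
associated martingale has an almost deterministic bracket, so that it is almost Gaussian.

\subsection{Available results}

Bickel and Breiman \cite{bb} proved a central limit theorem for sums of bounded functions of
nearest neighbor distances. Chatterjee \cite{c} obtained a normal approximation for
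summands with more than eight moments, by a version of Stein's method that leaves the variance undetermined.
Penrose and Yukich \cite[Theorem 2.4]{py2} treated $H_N$ itself, by stabilization, for densities
bounded away from $0$ and $\infty$ on a regular compact support.

\vip

Delattre and Fournier \cite{df} allowed zeroes and unbounded supports in any dimension.
Their Theorem 1 is the result we are mainly concerned with. (We follow the numbering of the arXiv version.)
Berrett, Samworth and Yuan \cite{bsy} proved asymptotic normality and efficiency for smooth densities
when the rank of the neighbor grows with $N$. Devroye and Gy\"orfi \cite{dg} showed that, when $H(f)$ is finite,
$H_N$ is consistent in $L^1$ if and only if $\E[\log(2+|X_1|)]<\infty$.

\subsection{Notation}

The following objects, taken from \cite{df}, are needed only for the bias and to compare assumptions.
Fix $r_0>0$ and put
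$$
m(x)=\inf_{0<r<r_0}r^{-d}f(B(x,r)),\qquad M(x)=\sup_{B(x,2r_0)}f .
$$
For continuous $f$, one has $m\leq v_df\leq v_dM$. Given $\beta>0$, let $k$ be the largest integer with $k<\beta$.
The class $\cD^\beta$ consists of the $C^k$ functions whose $k$-th derivative is locally
$(\beta-k)$-H\"older. For $f\in\cD^\beta$, we put
$$
\cR(x)=M(x)+\sum_{i=1}^k|D^if(x)|+\sup_{0<|y-x|\leq r_0}\frac{|D^kf(y)-D^kf(x)|}{|y-x|^{\beta-k}} .
$$

\subsection{Results}

For $r,s\geq0$, set
$$
T(v_dr^d,v_ds^d)=\int_{r\lor s<|z|\leq r+s}\big(e^{\Leb(B(0,r)\cap B(z,s))}-1\big)\dd z .
$$
As $e^w-1\leq we^w$ and $\int\Leb(B(0,r)\cap B(z,s))\dd z=v_d^2r^ds^d$, we have
$0\leq T(u,v)\leq uve^{u\land v}$. The constant
$$
\chi_d=\frac{\pi^2}6+2\log2-1+\intoi\!\!\intoi e^{-u-v}T(u,v)\frac{\dd u}u\frac{\dd v}v
$$
is therefore finite. Here is the main theorem.

\begin{thm}\label{main}
Suppose that
\begin{equation}\label{hyp}
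\E[\log^2f(X_1)]+\E[\log^2(2+|X_1|)]<\infty,
\end{equation}
and put $\sigma^2(f)=\Var(\log f(X_1))+\chi_d$. Then $H_N\in L^2$ for every $N\geq1$ and, as $N\to\infty$,
$$
N\,\Var H_N\longrightarrow\sigma^2(f)\qquad\hbox{and}\qquad
\sqrt N(H_N-\E[H_N])\longrightarrow\cN(0,\sigma^2(f))\quad\hbox{in law.}
$$
\end{thm}

\begin{rk}
This contains both parts of \cite[Theorem 1]{df}. There, $f$ is bounded and continuous and,
for some $q>0$ and $\theta\in(0,1)$,
$$
\E\Big[|X_1|^q+\log^2m(X_1)+\frac{\log^2(2+|X_1|)}{f(B(X_1,r_0))^\theta}
+\frac{M(X_1)}{m(X_1)}(1+|\log m(X_1)|)\Big]<\infty .
$$
The conclusions are the above convergence in law if $\theta>1/2$, and $\Var H_N\leq CN^{-2\theta}$
if $\theta\leq1/2$. Now $m\leq v_df\leq C$ gives $\log^2f\leq C(1+\log^2m)$, so that \eqref{hyp} holds.
Theorem \ref{main} thus yields the convergence in law and the bound $\Var H_N\leq C/N$, whatever the value of $\theta$.
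\end{rk}

Neither term of \eqref{hyp} can be omitted. The first is finite if and only if $\sigma^2(f)$ is.
The second is finite as soon as $H_N\in L^2$, since $H_N$ grows like a multiple of $\log|X_1|$ when the other
points are frozen. Theorem \ref{main} covers, for instance, the Cauchy law, the arcsine law, and the uniform law on any
bounded Borel set of positive measure.

\vip

For confidence intervals, one also needs to estimate $\sigma^2(f)$ and to control the bias.
The next two statements contain Proposition 6 and Theorems 3 and 4 of \cite{df}.

\begin{prop}\label{est}
Under \eqref{hyp}, we have, in probability,
$$
V_N:=\frac1{N+1}\sum_{i=1}^{N+1}\log^2Y_i-\Big(\frac1{N+1}\sum_{i=1}^{N+1}\log Y_i\Big)^2
+\chi_d-\frac{\pi^2}6\longrightarrow\sigma^2(f).
$$
\end{prop}

\begin{thm}\label{bias}
Let $\beta>0$, $\rho=\beta\land2$ and $0<\theta\leq1\land(\beta/d)$. Suppose that $f\in\cD^\beta$ and that
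\begin{equation}\label{hypb}
\E\Big[\frac{\log(2+|X_1|)}{f(B(X_1,r_0))^\theta}
+\frac{\cR(X_1)^{\theta d/\rho}}{m(X_1)^{\theta+\theta d/\rho}}\Big]<\infty .
\end{equation}
Then, for some real numbers $\lambda_j$ and $C$ and for every $N\geq1$,
$$
\Big|\E[H_N]-H(f)-\sum_{1\leq j<\theta d/2}\lambda_jN^{-2j/d}\Big|\leq CN^{-\theta}.
$$
\end{thm}

\subsection{A corollary}

The Richardson extrapolation of \cite{df} is built as follows. Let $\ell=\lfloor d/4\rfloor$, and let
$\alpha_0,\dots,\alpha_\ell$ solve the Vandermonde system $\sum_k\alpha_k2^{2kj/d}=\indiq_{\{j=0\}}$,
$0\leq j\leq\ell$. With $n=\lfloor(N-\ell)/(2^{\ell+1}-1)\rfloor$, compute the estimators
$H^k_{2^{\ell-k}n}$, $0\leq k\leq\ell$, on disjoint subsamples of sizes $2^{\ell-k}n+1$. Put
$H_N^{(d)}=\sum_k\alpha_kH^k_{2^{\ell-k}n}$ and $a_d=(2-2^{-\ell})\sum_k2^k\alpha_k^2$.
For $d\leq3$, these are just $H_N$ and $1$.

\begin{cor}\label{ci}
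If \eqref{hyp} and the assumptions of Theorem \ref{bias} hold with $\theta>1/2$, then
$\sqrt{N/V_N}\,(H_N^{(d)}-H(f))\to\cN(0,a_d)$ in law.
This is the case, in particular, under the assumptions of \cite[Corollary 7]{df}.
\end{cor}

\subsection{Comparison with previous proofs}

The proof in \cite{df} splits $\log Y_i$ into four pieces. The central limit theorem and the variance of the
bounded piece are imported from the thirty-page paper \cite{bb}. That variance contains two terms which
diverge when the cutoff is removed, and the other three pieces lead to six variance and covariance terms.
We keep the idea of a cutoff, but apply it to $U_i$ and to the position $X_i$. No divergent term then appears.
The six estimates are replaced by one inequality and a counting argument (Lemmas \ref{var} and \ref{tail}),
and the theorems of \cite{bb} by Lemmas \ref{lim} and \ref{clt}.

\vip

Several ingredients are borrowed. Lemma \ref{geo} is the classical geometric fact behind Stone's lemma \cite{s}.
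Its combination with the Efron-Stein inequality \cite{es}, as in Lemma \ref{var}, is the usual way to get variance
bounds of order $1/N$, see Biau and Devroye \cite[Chapter 7]{bd} and \cite{jgh,sp}. Here it is used to remove the cutoff.
Writing martingale increments through the cost of adding a point follows Kesten and Lee \cite{ke} and
Penrose and Yukich \cite{py1}. Controlling a random variance by second differences is the principle of \cite{c}.
The covariance in Lemma \ref{lim} is a form of the one found in \cite{bb}.
For the bias, we take the mass of the nearest neighbor ball as the variable, as is done in \cite{bsy,bd,dg}.

\subsection{Plan of the paper}

Sections \ref{prel} and \ref{vclt} contain the whole proof of Theorem \ref{main}.
Proposition \ref{est}, Theorem \ref{bias} and Corollary \ref{ci} are proved in Sections \ref{sest}, \ref{sbias}
and \ref{scor}. Constants $C$ never depend on $N$. We rely on two textbook results.

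\vip

$\bullet$ Lebesgue's differentiation theorem: if $g$ is locally integrable, then almost every $x$ is a
Lebesgue point of $g$, that is, $g(x+h\,\cdot)\to g(x)$ in $L^1_{\rm loc}(\rd)$ as $h\to0$.

\vip

$\bullet$ The martingale central limit theorem \cite[Corollary 3.1]{hh}: for each $N$, let $(D_{N,k})_{k\leq N+1}$ be
martingale increments in a filtration $(\cF_k)$, bounded by a constant that tends to $0$ with $N$.
If $\sum_k\E[D_{N,k}^2|\cF_{k-1}]$ tends in probability to a constant $\sigma^2$, then
$\sum_kD_{N,k}\to\cN(0,\sigma^2)$ in law.

\section{Preliminaries}\label{prel}

Let $\cF_k=\sigma(X_1,\dots,X_k)$. Consider a function $W\in L^2$ of $X_1,\dots,X_{N+1}$ and, for each $k$, a function
$W_k\in L^2$ of the same variables except $X_k$. Since $\E[W_k|\cF_k]=\E[W_k|\cF_{k-1}]$,
\begin{equation}\label{inc}
D_k:=\E[W|\cF_k]-\E[W|\cF_{k-1}]=\E[W-W_k|\cF_k]-\E[W-W_k|\cF_{k-1}].
\end{equation}
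This gives the Efron-Stein inequality
\begin{equation}\label{es}
\Var W=\sum_{k=1}^{N+1}\E[D_k^2]\leq\sum_{k=1}^{N+1}\E[(W-W_k)^2].
\end{equation}

\begin{lem}\label{geo}
In a finite subset of $\rd$, a point is a nearest neighbor of at most $3^d$ other points.
\end{lem}

\begin{proof}
Suppose that $0$ is a nearest neighbor of two distinct points $a,b$, with $|a|\geq|b|$, and let $\hat a=a/|a|$,
$\hat b=b/|b|$. Then $|a|\leq|a-b|\leq|a|-|b|+|b|\,|\hat a-\hat b|$, so that $|\hat a-\hat b|\geq1$.
The open balls of radius $1/2$ around such unit vectors are thus disjoint subsets of $B(0,3/2)$.
Compare the volumes.
\end{proof}

Spheres being Lebesgue-null, each $X_i$ almost surely has a unique nearest neighbor $X_{J(i)}$ in the sample.
For $N\geq2$, let $R_i'$ be the distance from $X_i$ to its second nearest neighbor, and let
$Y_i'=N(R_i')^d$ and $U_i'=v_df(X_i)Y_i'$. For a measurable function $\varphi$ on $\rd\times(0,\infty)$, we put
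$$
S(\varphi)=\sum_{i=1}^{N+1}\varphi(X_i,R_i).
$$

\begin{lem}\label{var}
For $N\geq2$, we have $\Var S(\varphi)\leq CN\,\E[\varphi^2(X_1,R_1)+\varphi^2(X_1,R_1')]$,
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Take $W=S(\varphi)$, and let $W_k$ be the same statistic computed on the sample deprived of $X_k$. Then
$$
W-W_k=\varphi(X_k,R_k)+\sum_{i:\,J(i)=k}\big(\varphi(X_i,R_i)-\varphi(X_i,R_i')\big).
$$
By Lemma \ref{geo}, at most $2\cdot3^d+1$ values of $\varphi$ appear. Each $i$ occurs in the last sum for exactly
one $k$, so the Cauchy-Schwarz inequality gives
$\sum_k(W-W_k)^2\leq C\sum_i(\varphi^2(X_i,R_i)+\varphi^2(X_i,R_i'))$. Now apply \eqref{es}.
\end{proof}

The right-hand side will be controlled by counting points.

\begin{lem}\label{tail}
Under \eqref{hyp}, $\log Y_1\in L^2$ for each $N\geq1$, and the variables $\log^2Y_1$ and $\log^2Y_1'$ are
uniformly integrable over $N\geq2$.
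\end{lem}

\begin{proof}
We claim that for $t\geq1$,
\begin{align}
\Pr(Y_1<t^{-2})&\leq3^d\Pr(f(X_1)>t)+v_d/t &&(N\geq1),\label{low}\\
\Pr(Y_1'>t^2)&\leq3\Pr(|X_1|^d>t)+2\cdot6^d/t &&(N\geq2).\label{up}
\end{align}
With $t=e^s$, the right-hand sides do not depend on $N$ and are integrable against $s\,\dd s$ on $(0,\infty)$,
by \eqref{hyp}. As $Y_1\leq Y_1'$, the lemma follows. (For $N=1$, use $R_1\leq|X_1|+|X_2|$ in place of \eqref{up}.)

\vip

By Lemma \ref{geo}, $\#\{i:f(X_{J(i)})>t\}\leq3^d\,\#\{j:f(X_j)>t\}$. Taking expectations gives
$\Pr(f(X_{J(1)})>t)\leq3^d\Pr(f(X_1)>t)$. Besides, each $j\neq1$ satisfies both $f(X_j)\leq t$ and
$N|X_j-X_1|^d<t^{-2}$ with probability at most $v_d/(Nt)$. This proves \eqref{low}.

\vip

Let $L=t^{1/d}$ and $r=(t^2/N)^{1/d}$, so that $Y_1'>t^2$ means $R_1'>r$. If $r>2L$, this forces one of
$X_1,X_2,X_3$ out of $B(0,L)$. If $r\leq2L$, cover $B(0,L)$ by at most $(1+4L/r)^d\leq6^dN/t$ balls of
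diameter $r$. Each of them contains at most two points $X_i$ with $R_i'>r$. By exchangeability,
$\Pr(R_1'>r,\,|X_1|\leq L)\leq2\cdot6^d/t$. In both cases, \eqref{up} holds.
\end{proof}

\section{Variance and central limit theorem}\label{vclt}

We assume \eqref{hyp} in this section. For $\e\in(0,1)$, let $\log_\e y=\log(\e\lor y\land\e^{-1})$ and
$$
A=A_\e=\big\{x:\ \e\leq f(x)\leq1/\e\ \hbox{ and }\ f(B(x,r))\leq r^d/\e\ \hbox{ for all }r>0\big\}.
$$
Every Lebesgue point of $f$ at which $f>0$ lies in $A_\e$ for all small $\e$, so $f(A_\e)\to1$ as $\e\to0$.
We have $(N+1)(H_N-\gamma)=S(\varphi)$ with $\varphi(x,r)=\log(Nv_dr^d)$, and we approximate $\varphi$ by
$$
\varphi_\e(x,r)=\indiq_A(x)\big[\log_\e(Nv_df(x)r^d)-\log f(x)\big].
$$
In the next two lemmas, constants may depend on $\e$. Setting $\delta=(Nv_d\e^2)^{-1/d}$, we have
\begin{equation}\label{loc}
|\varphi_\e|\leq C,\qquad\varphi_\e(x,r)=\varphi_\e(x,r\land\delta),\qquad
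\sup_{x\in A}f(B(x,3\delta))\leq C/N .
\end{equation}

\begin{lem}\label{lim}
The limit $\sigma_\e^2=\lim_NN^{-1}\Var S(\varphi_\e)$ exists, and $\sigma_\e^2\to\sigma^2(f)$ as $\e\to0$.
\end{lem}

\begin{proof}
Put $Z(a,u)=\sum_ia(X_i)\indiq_{\{U_i>u\}}$. Given bounded measurable functions $a,b$ vanishing outside $A$, we show in
Steps 1 and 2 that, boundedly in $u,v\in[0,1/\e]$,
\begin{equation}\label{cov}
\frac{\Cov(Z(a,u),Z(b,v))}{N+1}\longrightarrow\E[ab]\,\psi(u,v)+\Cov(a,b)\,(1-u)(1-v)e^{-u-v}.
\end{equation}
Here $a,b$ stand for $a(X_1),b(X_1)$ inside moments, and
$$
\psi(u,v)=(e^{-(u\lor v)}-e^{-u-v})+e^{-u-v}\big(u\land v-uv+T(u,v)\big).
$$

{\it Step 1.} Let $B_u(x)$ be the ball of center $x$ and volume $u/(Nf(x))$. Then $U_i>u$ if and only if
$B_u(X_i)$ contains no other sample point. For $x,y\in A$, the balls $B_u(x)$ and $B_v(y)$ have radii at most
$\delta$. Their masses $p=f(B_u(x))$ and $q=f(B_v(y))$ are thus at most $C/N$. Moreover, $Np\to u$ and $Nq\to v$
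for almost all $x,y$. By exchangeability, the left-hand side of \eqref{cov} equals
$$
\Cov\big(a(X_1)\indiq_{\{U_1>u\}},b(X_1)\indiq_{\{U_1>v\}}\big)
+N\iint a(x)b(y)(\Gamma_1+\Gamma_2)f(x)f(y)\,\dd x\,\dd y,
$$
where
\begin{align*}
\Gamma_1&=(1-p-q)^{N-1}-(1-p)^N(1-q)^N,\\
\Gamma_2&=\indiq_{\{y\notin B_u(x),\,x\notin B_v(y)\}}\big(1-f(B_u(x)\cup B_v(y))\big)^{N-1}-(1-p-q)^{N-1}.
\end{align*}
As $\Pr(U_1>u|X_1=x)=(1-p)^N$, the first covariance tends to
\begin{equation}\label{t1}
\E[ab]e^{-(u\lor v)}-\E[a]\E[b]e^{-u-v}.
\end{equation}
From $1-p-q=(1-p)(1-q)-pq$, we get $\Gamma_1=(1-p)^N(1-q)^N(p+q-Npq+O(N^{-2}))$.
So $N\Gamma_1$ is bounded, and its contribution tends to
\begin{equation}\label{t2}
\E[a]\E[b]e^{-u-v}(u+v-uv).
\end{equation}

{\it Step 2.} For $x,y\in A$ and $N$ large, $|\Gamma_2|\leq\indiq_{\{|x-y|\leq2\delta\}}$, because $\Gamma_2$
vanishes when the two balls are disjoint. By \eqref{loc}, $I_N(x)=N\int b(y)\Gamma_2f(y)\dd y$ is
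uniformly bounded on $A$. Let $x\in A$ be a Lebesgue point of $f$ and $b$. Substituting $y=x+hz$ with
$h=(Nf(x))^{-1/d}$, we find
$$
I_N(x)=\int_{|z|\leq2\delta/h}b(x+hz)\,\Gamma_2\,f_N(z)\,\dd z,\qquad\hbox{where}\quad f_N(z)=\frac{f(x+hz)}{f(x)}.
$$
The domain does not depend on $N$. We have $f_N\to1$ and $b(x+h\,\cdot)\to b(x)$ in $L^1_{\rm loc}$ and, arguing
along subsequences, we may assume that both convergences also hold almost everywhere.
Write $u=v_dr^d$ and $v=v_ds^d$. In the new coordinates, the measure $Nf$ has density $f_N$, and the two balls
are $B(0,r)$ and $B(z,sf_N(z)^{-1/d})$. Hence, for almost every $z$,
$$
\Gamma_2\longrightarrow e^{-u-v}\big(\indiq_{\{|z|>r\lor s\}}e^{\Leb(B(0,r)\cap B(z,s))}-1\big).
$$
By bounded convergence, $I_N(x)\to b(x)e^{-u-v}(T(u,v)-u\lor v)$, and the contribution of $\Gamma_2$ tends to
\begin{equation}\label{t3}
\E[ab]e^{-u-v}(T(u,v)-u\lor v).
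\end{equation}
The sum of \eqref{t1}, \eqref{t2} and \eqref{t3} is the right-hand side of \eqref{cov}.

\vip

{\it Step 3.} We have $S(\varphi_\e)=Z(\indiq_A\log(\e/f),0)+\int_\e^{1/\e}Z(\indiq_A,u)\frac{\dd u}u$.
Since $\psi(u,v)=0$ when $uv=0$, we deduce from \eqref{cov} and bilinearity that $\sigma_\e^2$ exists and that
$$
\sigma_\e^2=f(A)\int_\e^{1/\e}\!\!\int_\e^{1/\e}\psi(u,v)\frac{\dd u}u\frac{\dd v}v
+\Var\big(\indiq_A(X_1)(k_\e-\log f(X_1))\big),
$$
where $k_\e=\log\e+\int_\e^{1/\e}(1-u)e^{-u}\frac{\dd u}u$. As $\e\to0$, $k_\e$ has a finite limit, so the last
variance tends to $\Var(\log f(X_1))$. It remains to integrate the terms of $\psi$ against
$\frac{\dd u}u\frac{\dd v}v$ on $(0,\infty)^2$. For $\xi$ standard exponential,
$e^{-(u\lor v)}-e^{-u-v}=\Cov(\indiq_{\{\xi>u\}},\indiq_{\{\xi>v\}})$ gives $\Var(\log\xi)=\pi^2/6$.
Next, $e^{-u-v}(u\land v)$ gives the Frullani integral $2\intoi(e^{-u}-e^{-2u})\frac{\dd u}u=2\log2$, and
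$-e^{-u-v}uv$ gives $-1$. With the term in $T$, the total is $\chi_d$.
\end{proof}

\begin{lem}\label{clt}
For each $\e\in(0,1)$, $N^{-1/2}(S(\varphi_\e)-\E[S(\varphi_\e)])\to\cN(0,\sigma_\e^2)$ in law.
\end{lem}

\begin{proof}
{\it Step 1.} For a finite set $\cX$, let $F(\cX)=\sum_{y\in\cX}\varphi_\e(y,{\rm dist}(y,\cX\setminus\{y\}))$.
For $x\notin\cX$, let $\Delta(x,\cX)=F(\cX\cup\{x\})-F(\cX)$. By Lemma \ref{geo}, $|\Delta|\leq C$.
For distinct $x,z\notin\cX$, consider
$$
\Delta(x,\cX\cup\{z\})-\Delta(x,\cX)=F(\cX\cup\{x,z\})-F(\cX\cup\{x\})-F(\cX\cup\{z\})+F(\cX).
$$
By \eqref{loc}, the terms attached to a point $y$ cancel unless $y\in A$ and $B(y,\delta)$ contains both $x$ and $z$.
Put $E_z=B(z,2\delta)$ if $B(z,\delta)$ meets $A$, and $E_z=\emptyset$ otherwise. Using \eqref{loc} again, we obtain
\begin{equation}\label{second}
\Delta(x,\cX\cup\{z\})=\Delta(x,\cX)\ \hbox{ for }x\notin E_z,\qquad\hbox{and}\qquad f(E_z)\leq C/N .
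\end{equation}

{\it Step 2.} Let $g_k(x)$ be the integral of $\Delta(x,\{X_j:j\leq N+1,\,j\neq k\})$ with respect to the law of
$X_{k+1},\dots,X_{N+1}$. It depends on $x$ and on $X_1,\dots,X_{k-1}$, and $|g_k|\leq C$. By \eqref{inc}, the martingale
increments of $W=S(\varphi_\e)$ are $D_k=g_k(X_k)-\int g_kf$. They are bounded, and
$$
\Sigma_N:=\frac1N\sum_{k=1}^{N+1}\E[D_k^2|\cF_{k-1}]
=\frac1N\sum_{k=1}^{N+1}\Big[\int g_k^2f-\Big(\int g_kf\Big)^2\Big].
$$
Move one point $X_j$ to the origin, which is almost surely not a sample point. By \eqref{second}, each $g_k$
changes only on $E_{X_j}\cup E_0$, up to a null set. This set has mass at most $C/N$, so $\Sigma_N$ changes by at most
$C/N$. Hence $\Var\Sigma_N\leq C/N$ by \eqref{es}. Since $\E[\Sigma_N]=N^{-1}\Var S(\varphi_\e)\to\sigma_\e^2$, it follows
that $\Sigma_N\to\sigma_\e^2$ in probability. The martingale central limit theorem applies to $D_k/\sqrt N$.
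\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tail}, $H_N\in L^2$, and the square of $\Lambda=|\log U_1|+|\log U_1'|+|\log f(X_1)|$ is uniformly
integrable over $N\geq2$. At both $(X_1,R_1)$ and $(X_1,R_1')$, we have $|\varphi-\varphi_\e|\leq\Lambda$, and
$\varphi=\varphi_\e$ if $X_1\in A_\e$ and $\Lambda\leq\log(1/\e)$. Lemma \ref{var} thus gives, with $C$ depending only on $d$,
$$
\eta_\e:=\sup_{N\geq2}\frac{\Var S(\varphi-\varphi_\e)}N
\leq C\sup_{N\geq2}\E\big[\Lambda^2\indiq_{\{X_1\notin A_\e\ {\rm or}\ \Lambda>\log(1/\e)\}}\big],
$$
which tends to $0$ with $\e$. After centering and division by $\sqrt N$, the variables $S(\varphi)$ and
$S(\varphi_\e)$ are at $L^2$-distance at most $\sqrt{\eta_\e}$. Their standard deviations then differ by at most
$\sqrt{\eta_\e}$, and their characteristic functions at $t$ by at most $|t|\sqrt{\eta_\e}$.
Let $N\to\infty$ and then $\e\to0$, using Lemmas \ref{lim} and \ref{clt}.
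As $S(\varphi)=(N+1)(H_N-\gamma)$, both assertions follow.
\end{proof}

\section{Estimation of the variance}\label{sest}

\begin{proof}[Proof of Proposition \ref{est}]
By Lebesgue's theorem, $\Pr(Y_1>y|X_1)\to e^{-v_df(X_1)y}$ almost surely. So $Y_1$ tends in law to
$Y=\xi/(v_df(X_1))$, with $\xi$ standard exponential and independent of $X_1$. Let $j\in\{1,2\}$.
By Lemma \ref{tail}, $\E[\log^jY_1]\to\E[\log^jY]$. By the same lemma, the $L^1$-distance between the averages of
$\log^jY_i$ and of $\log_\e^jY_i$ tends to $0$ with $\e$, uniformly in $N\geq2$. For fixed $\e$, the second average has variance
$O(1/N)$ by Lemma \ref{var}. Hence the first one tends to $\E[\log^jY]$ in $L^1$.
Finally, $\Var(\log Y)=\pi^2/6+\Var(\log f(X_1))$.
\end{proof}

\section{Bias}\label{sbias}

We work under the assumptions of Theorem \ref{bias}. On $\{m>0\}$, which contains $X_1$ almost surely, we put
$Q=\cR/f\geq1$ and $w=Q^{\theta d/\rho}m^{-\theta}$. By \eqref{hypb} and $m\leq v_df$, we have $\E[w(X_1)]<\infty$.
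The key step is to expand the volume of a ball in powers of its mass.

\begin{lem}\label{taylor}
There are measurable functions $\kappa_j$, with $|\kappa_j|\leq C(1+w)$, such that whenever $m(x)>0$, $r>0$ and
$p=f(B(x,r))$, the quantity $L=L(x,r)=\log(v_df(x)r^d/p)$ satisfies
$$
\Big|L-\sum_{1\leq j<\theta d/2}\kappa_j(x)p^{2j/d}\Big|\leq Cw(x)p^\theta+d\log_+(r/r_0).
$$
\end{lem}

\begin{proof}
We omit the argument $x$; all the bounds below are uniform in $x$. Put
$$
z=Q^{1/\rho}r,\qquad t=Q^{1/\rho}\Big(\frac p{v_df}\Big)^{1/d},\qquad\tau=Q^{1/\rho}\Big(\frac pm\Big)^{1/d}\geq t .
$$
Then $L=d\log(z/t)$ and $\tau^{\theta d}=wp^\theta$. It suffices to find bounded functions $b_j$ of $x$ such that
\begin{equation}\label{goal}
\Big|L-\sum_{1\leq j<\theta d/2}b_jt^{2j}\Big|\leq C\tau^{\theta d}+d\log_+(r/r_0).
\end{equation}
Indeed, $\kappa_j=b_jQ^{2j/\rho}(v_df)^{-2j/d}$ then satisfies $|\kappa_j|\leq Cw^{2j/(\theta d)}\leq C(1+w)$.

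\vip

{\it Step 1.} Let $z\leq r_0$, so that $r\leq r_0$. We average the Taylor expansion of $f$ at $x$ over $B(x,r)$ and
divide by $f(x)$. The odd terms vanish by symmetry, the coefficient of $r^{2j}$ is $O(Q)$, and the remainder is $O(Qr^\beta)$.
Since $Qr^s\leq z^s$ for $s\geq\rho$, there are bounded functions $c_j$ of $x$ such that
$$
e^{-L}=(t/z)^d=1+\sum_{1\leq j<\beta/2}c_jz^{2j}+O(z^\beta).
$$
We can thus fix $z_0\in(0,r_0]$, independent of $x$, such that $z/2\leq t\leq2z$ when $z\leq z_0$.

\vip

{\it Step 2.} Let $z\leq z_0$. Taking logarithms and using $z=te^{L/d}$, we get, with bounded $c_j'$,
$$
L=\sum_{1\leq j<\beta/2}c_j'\,t^{2j}e^{2jL/d}+O(t^\beta).
$$
In particular, $L=O(t^\rho)$. Suppose that, up to $O(t^s)$, $L$ is a polynomial in $t^2$ with no constant term, whose
coefficients are bounded functions of $x$. Inserting it on the right-hand side and expanding the exponentials gives the same
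property up to $O(t^{(s+2)\land\beta})$. After finitely many rounds,
$L=\sum_{1\leq j<\beta/2}b_jt^{2j}+O(t^\beta)$. This implies \eqref{goal}, because $\theta d\leq\beta$ and
$t\leq\tau\land2z_0$.

\vip

{\it Step 3.} Let $z>z_0$. As $t$ is nondecreasing in $z$, we have $\tau\geq t\geq z_0/2$.
Also, $p\geq m(r\land r_0)^d$ gives $z\leq\tau(1\lor(r/r_0))$. Hence
$|L|=d|\log(z/t)|\leq d\log(2\tau/z_0)+d\log_+(r/r_0)$. Since $\tau\geq z_0/2$, both $\log(2\tau/z_0)$ and the powers
$t^{2j}$ with $2j<\theta d$ are at most $C\tau^{\theta d}$. So \eqref{goal} holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bias}]
As $m\leq v_df\leq v_d\cR$ and $m\leq r_0^{-d}$, \eqref{hypb} shows that $f(X_1)^{-\theta}$ and
$f(X_1)^{\theta d/\rho}$ are integrable. Thus $H(f)$ is finite.

\vip

Let $P=f(B(X_1,R_1))$. The map $r\mapsto f(B(x,r))$ is the distribution function of $|X_2-x|$, and it is continuous.
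So $P$ is independent of $X_1$ and has the law of the minimum of $N$ independent uniform variables. Hence
$\E[\log(NP)]=\log N-\sum_{k=1}^N1/k=-\gamma+O(1/N)$ and, for $a>0$,
$$
\E[P^a]=\frac{\Gamma(1+a)\Gamma(N+1)}{\Gamma(N+1+a)}=\Gamma(1+a)N^{-a}(1+O(1/N)).
$$
From $\log(v_dY_1)=L(X_1,R_1)+\log(NP)-\log f(X_1)$ and Lemma \ref{taylor}, we obtain the claimed expansion,
with $\lambda_j=\Gamma(1+2j/d)\E[\kappa_j(X_1)]$, up to an additional error of at most $d\,\E[\log_+(R_1/r_0)]$.
Now $R_1\leq|X_1-X_2|$, and $R_1>r_0$ requires that $X_3,\dots,X_{N+1}$ avoid $B(X_1,r_0)$. Therefore
$$
\E[\log_+(R_1/r_0)]\leq\E\big[\log_+(|X_1-X_2|/r_0)\,(1-f(B(X_1,r_0)))^{N-1}\big].
$$
This is at most $CN^{-\theta}$ by \eqref{hypb}, since $\E[\log_+(|x-X_2|/r_0)]\leq C\log(2+|x|)$ and
$(1-p)^{N-1}\leq e^{1-Np}\leq C(Np)^{-\theta}$ for $p\in(0,1]$.
\end{proof}

\section{The corollary}\label{scor}

\begin{proof}[Proof of Corollary \ref{ci}]
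The subsamples being independent, Theorem \ref{main} gives
$\sqrt N(H_N^{(d)}-\E[H_N^{(d)}])\to\cN(0,a_d\sigma^2(f))$. In the expansion of Theorem \ref{bias}, the weights
$\alpha_k$ cancel the terms with $j\leq\ell$. The other terms and the remainder are $o(N^{-1/2})$.
Proposition \ref{est} and Slutsky's lemma yield the first assertion.

\vip

In \cite[Corollary 7]{df}, $f\in\cD^\beta$ for some $\beta>d/2$ such that $\rho=d\land2$, the function $\cR$ is bounded,
$m\geq cf$ with $c>0$ and, for some $\e>0$,
$$
\int|x|^{d+\e}f(x)\dd x<\infty,\qquad\int_{\{f>0\}}\cR^{d/(2\rho)}f^{1/2-d/(2\rho)-\e}\dd x<\infty .
$$
Take $\theta>1/2$ close enough to $1/2$. The second term of \eqref{hypb} is at most
$C\int_{\{f>0\}}\cR^{\theta d/\rho}f^{1-\theta-\theta d/\rho}\dd x$, which is finite because $f\leq\cR\leq C$.
The first one is at most $C\int\log(2+|x|)f^{1-\theta}\dd x$. This is finite by H\"older's inequality with the weight
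$(1+|x|)^{d+\e}$, because $(d+\e)(1-\theta)/\theta>d$. Lastly, $\log^2f\leq Cf^{-\theta}$, so \eqref{hyp} holds too.
\end{proof}

\end{document}
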